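\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{\emph{#1}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[Sparse plane graphs with prescribed face areas]{Drawings of sparse
  plane graphs with prescribed face areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} Primary 05C10, 05C62,
  Secondary 55M25}

\begin{abstract}
  We prove that every plane graph of girth at least six has a straight-line
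  drawing in which the bounded faces have any prescribed positive areas. The
  same holds whenever any $k$ vertices span at most $3(k-1)/2$ edges. Both
  statements follow from a criterion that does not involve the embedding: it
  suffices that the vertices can be coloured with two colours so that no cycle
  is monochromatic or alternating. The criterion puts no bound on degrees or
  treewidth, and it also covers the theorems of Thomassen on cubic graphs and
  of Kleist on $1$-subdivisions.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Every plane graph can be redrawn with straight edges. It is called
\emph{area-universal} if, in addition, the areas of its bounded faces can be
prescribed at will. Ringel observed that the graph of the octahedron does not
have this property \cite{Ri90}, and Kleist extended this to all Eulerian
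triangulations with more than three vertices \cite{Kl18a}. In the positive
direction, Thomassen proved that plane cubic graphs are area-universal
\cite{Th92}. So are the subgraphs of stacked triangulations \cite{BR13}, and
the plane graphs in which every edge has been subdivided once \cite{Kl18a}.

A graph with few edges has few areas to be controlled by many vertex
coordinates, so one expects sparse graphs to be area-universal. However, each
of the results above needs a special local structure. To our knowledge it has
been open whether \emph{any} lower bound on the girth is sufficient. We answer
this question by showing that \emph{all plane graphs of girth at least six are
area-universal}. More generally, we prove area-universality for every plane
graph with a black and white colouring of the vertices in which no cycle is
monochromatic and no cycle alternates in colour. Remark \ref{literature}
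compares this with the earlier results.

To see how such a statement can be proved without solving any equations, take a
triangle $ABC$ and join an interior point $u$ to $A$ and $B$. This gives two
faces, a quadrangle $f$ and a triangle $g$. Now slide $u$ from a position near
$A$ to a position near $C$:

\begin{center}
\begin{tikzpicture}[scale=0.9]
  \foreach \s/\ux/\uy in {0/0.3/0.13, 4.4/1.0/1.0, 8.8/1.47/1.95} {
    \begin{scope}[xshift=\s cm]
      \fill[black!15] (0,0) -- (3,0) -- (\ux,\uy) -- cycle;
      \draw (0,0) node[below]{\small $A$} -- (3,0) node[below]{\small $B$}
        -- (1.5,2.2) node[above]{\small $C$} -- cycle;
      \draw (0,0) -- (\ux,\uy) -- (3,0);
      \fill (\ux,\uy) circle (1.5pt);
    \end{scope}}
  \node at (5.7,0.35) {\small $g$};
  \node at (6.1,1.2) {\small $f$};
\end{tikzpicture}
\end{center}

At the start $g$ is almost invisible, because its edge $uA$ is very short. At
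the end $f$ is almost invisible, because it has been folded up. Any given ratio
of the two areas is therefore attained on the way, provided that we start and
stop close enough to the corners. It may be attained several times, but the
number of solutions counted with signs is always one.

In a large graph we let many vertices slide at once, each of them trading area
between the two faces at one of its edges. The corresponding pairs of faces
will form a spanning tree of the dual graph on the bounded faces. The
difficulty is that a face can have many edges, and that each single parameter
attached to it must be able to shrink it \emph{whatever the other parameters
are}. We achieve this by folding away all but three edges of every face. A new
point is then placed in the face so that these three edges subtend almost equal
areas from it, and hence the whole face is small as soon as one of the three
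areas is. Tutte's spring embedding theorem realizes all these local rules at
the same time without crossings. The outcome is a cube of drawings in which a
given choice of areas cannot occur on the boundary. The signed number of
solutions is then invariant under deformation, and we will see that it is one.

Section \ref{sec-drawings} fixes our conventions and recalls the spring
embedding theorem. In section \ref{sec-frames} we construct the colourings and
turn them into the combinatorial data needed for the folding, which we call a
frame. The cube of drawings is built in section \ref{sec-areas}. The central
estimate there is lemma \ref{thirds}, and the main result is theorem
\ref{main}.

We do not determine the best possible bound on the girth. By Ringel's example
it is at least four, and our criterion is not shown to apply to all graphs of
girth four or five. The proof also gives no efficient way to compute the
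drawings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Plane graphs and their drawings} \label{sec-drawings}

Unless we speak of multigraphs, all graphs are finite and have no loops or
multiple edges. They need not be connected.

\begin{definition} \label{def-universal}
  A \df{plane graph} is a graph $G$ embedded in $\R^2$. We write $F(G)$ for the
  set of its bounded faces. A \df{drawing} of $G$ is the image of $G$ under an
  orientation preserving homeomorphism of $\R^2$ that maps every edge to a line
  segment. We call $G$ \df{area-universal} if for all positive real numbers
  $(a_f)_{f\in F(G)}$ there is a drawing of $G$ in which every face $f\in F(G)$
  has area $a_f$.
\end{definition}

In particular our drawings are never degenerate. For the variant in which areas
may be zero see remark \ref{variants}.

\begin{remark} \label{subgraph}
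  If $G$ is a subgraph of a plane graph $G'$, then every bounded face of $G$ is
  divided by $G'$ into bounded faces of $G'$. We can distribute its prescribed
  area among these. Hence if $G'$ is area-universal then so is $G$.
\end{remark}

This allows us to add vertices and edges until we arrive at a graph of the
following kind.

\begin{definition} \label{def-map}
  A \df{map} is a connected plane graph $G$ in which every face is bounded by a
  cycle, and the unbounded face by a cycle of length $3$. The vertices of this
  last cycle are the \df{corners}, and all other vertices are called
  \df{inner}. The \df{stellation} $\hat G$ is obtained by placing a new inner
  vertex in every bounded face $f$ and joining it to all vertices of $f$. We
  denote this new vertex by $f$ as well.
\end{definition}

The stellation is a triangulation, i.e.\ a map all of whose faces are
triangles. We will draw it with the following theorem. It is due to Tutte for
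equal weights \cite{Tu63}; for weights that need not be symmetric see Floater
\cite{Fl03}.

\begin{theorem} \label{tutte}
  Let $H$ be a triangulation, and assign to its corners $v$ the vertices $x_v$
  of a non-degenerate triangle in $\R^2$, respecting the orientation. For every
  inner vertex $v$ and every neighbour $w$ of $v$ choose a number
  $\omega_{vw}>0$, with $\sum_w\omega_{vw}=1$. Then the linear equations
    \[ x_v=\sum_w \omega_{vw}\,x_w \qquad \text{for all inner vertices $v$} \]
  have a unique solution, and the points $x_v$ are the vertices of a drawing of
  $H$.
\end{theorem}

\begin{remark} \label{area-formula}
  For $x,y,z\in\R^2$ let $[x,y,z]:=\frac12\det(y-x,z-x)$ be the signed area of
  the triangle $xyz$. It is affine in each of its arguments. In a drawing of
  $\hat G$ the area of a face $f\in F(G)$ is
    \[ A_f=\sum_{vw}\,[x_f,x_v,x_w], \]
  where $vw$ runs through the edges of $f$, directed counterclockwise.
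\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Forest colourings and frames} \label{sec-frames}

We begin with the colourings that occur in our criterion. They are an instance
of the acyclic improper colourings of Boiron, Sopena, and Vignal \cite{BSV99}.

\begin{definition} \label{def-colouring}
  Colour the vertices of a graph black and white. An edge is called \df{pure}
  if its two ends have the same colour, and \df{mixed} otherwise. A path or
  cycle is pure (resp.\ mixed) if all its edges are. The colouring is a
  \df{forest colouring} if there are no pure cycles and no mixed cycles. In the
  absence of pure cycles, the connected components of the graph formed by all
  vertices and the pure edges are called the \df{pure trees}.
\end{definition}

\begin{example} \label{ex-grid}
  In a rectangular grid, colour the vertex $(i,j)$ black if $i+j$ is congruent
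  to $0$ or $1$ modulo $4$, and white otherwise. The edges between two
  consecutive diagonals $i+j=k$ and $i+j=k+1$ form a path, which is pure for
  even $k$ and mixed for odd $k$. So this is a forest colouring.
\end{example}

For sparse graphs we use a theorem of Nash-Williams \cite{NW64}: the edges of a
loopless multigraph can be partitioned into $r$ forests if and only if any
$k\ge1$ vertices span at most $r(k-1)$ edges. The way in which we use it is
dual to Jaeger's construction of Eulerian subgraphs from disjoint spanning
trees \cite{Ja79}.

\begin{proposition} \label{sparse}
  Let $G$ be a graph in which any $k\ge1$ vertices span at most $3(k-1)/2$
  edges. Then $G$ has a forest colouring. This applies in particular to all
  planar graphs of girth at least $6$.
\end{proposition}

\begin{proof}
  Replace every edge by two parallel copies. The resulting multigraph can be
  partitioned into three forests, and the two copies of an edge lie in
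  different ones. For $i=1,2,3$ let $E_i$ be the set of edges of $G$ that have
  no copy in the $i$-th forest. Then $E_1,E_2,E_3$ partition the edges of $G$,
  and the union of any two of them is a forest.

  As $E_1\cup E_2$ is a forest, we can colour the vertices so that all edges of
  $E_1$ are pure and all edges of $E_2$ are mixed. The pure edges are then
  contained in the forest $E_1\cup E_3$, and the mixed edges in the forest
  $E_2\cup E_3$.

  If $G$ is planar of girth at least $6$, then a subgraph with $k$ vertices is
  either a forest or has at most $3(k-2)/2$ edges by Euler's formula. This
  proves the last statement.
\end{proof}

Cubic graphs just fail the hypothesis of proposition \ref{sparse}. The next
proposition is not needed for our result on the girth, but it shows that they
fit into the same framework.

\begin{proposition} \label{cubic}
  Every connected plane graph $G\ne K_4$ of maximum degree at most $3$ has a
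  forest colouring.
\end{proposition}

\begin{proof}
  In a colouring with as many mixed edges as possible every vertex lies on at
  most one pure edge. So there are colourings without pure cycles. Among them
  we choose one with the smallest number of mixed cycles, and we assume that it
  has a mixed cycle $Z$.

  If we recolour a vertex $v$ of $Z$, it lies on at most one mixed edge
  afterwards. This destroys $Z$ and creates no mixed cycle, so it must create a
  pure one. Hence
  \[ \parbox{0.8\textwidth}{every vertex of $Z$ has two neighbours of the
       opposite colour that lie in the same pure tree.} \tag{$*$} \]
  Suppose that a vertex $v$ of $Z$ lies on no pure edge. Then $(*)$ forces each
  of its two neighbours on $Z$ to lie on three mixed edges, and thus on no pure
  edge either. This contradicts $(*)$ for $v$. Therefore every vertex of $Z$
  lies on exactly one pure edge, and $Z$ is a connected component of the graph
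  of mixed edges. By $(*)$ the black vertices of $Z$ are leaves of a single pure
  tree, and so are the white ones. Apart from these leaves each of the two trees
  lies on one side of $Z$. They lie on opposite sides, since they are disjoint
  and their leaves interlace on $Z$.

  Let $uv$ be an edge of $Z$, and let $uu'$ and $vv'$ be the pure edges at its
  ends. Recolour both $u$ and $v$. Each of them again lies on exactly one pure
  edge, so no pure cycle arises, and $Z$ is destroyed. Consequently there must
  be a new mixed cycle. It consists of the path $u'uvv'$ and of a path from $v'$
  to $u'$ that was mixed before. The latter is either disjoint from $Z$ or
  contained in $Z$. The first case is impossible, as $u'$ and $v'$ would then
  be on opposite sides of $Z$. In the second case both pure trees are single
  edges. Then $Z$ has length $4$ and $G=K_4$, a contradiction.
\end{proof}

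We now describe the data that will tell us how to move the vertices.

\begin{definition} \label{def-frame}
  A \df{frame} on a map $G$ consists of
  \begin{itemize}
  \item a neighbour $p(u)$ of every inner vertex $u$, such that the edges
    $e_u:=\{u,p(u)\}$ are pairwise distinct;
  \item a set $U$ of inner vertices, which are called \df{mobile};
  \item for every $u\in U$ a labelling $f_u$, $g_u$ of the two faces at $e_u$
    (these are distinct and bounded).
  \end{itemize}
  An edge of a bounded face $f$ is said to be \df{folded in $f$} if it is of
  the form $e_u$, where either $u\notin U$, or $u\in U$ and $f_u=f$. All other
  edges of $f$ are called its \df{sides}. We require that
  \begin{enumerate}
  \item \label{frame-a}
    the multigraph with vertex set $F(G)$ and one edge $\{f_u,g_u\}$ for every
    $u\in U$ is a tree;
  \item \label{frame-b}
    every bounded face has exactly three sides.
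  \end{enumerate}
\end{definition}

Thus for a mobile vertex $u$ the edge $e_u$ is folded in $f_u$ and is a side of
$g_u$.

\begin{example}
  The map in the introduction has a frame with $U=\{u\}$, $p(u)=A$, $f_u=f$,
  and $g_u=g$. The sides of the quadrangle $f$ are $uB$, $BC$, and $CA$.
\end{example}

\begin{proposition} \label{frame-exists}
  Every plane graph with a forest colouring is a subgraph of a map that has a
  frame.
\end{proposition}

\begin{proof}
  We enlarge the graph in three steps, keeping a forest colouring throughout.
  After that we read off the frame.

  \emph{Step 1.} Surround the graph by a new triangle with a black vertex $A$
  and white vertices $B$ and $C$. As long as the result is disconnected, join
  two of its components by an edge through a bounded face. Such an edge lies on
  no cycle.

  \emph{Step 2.} As long as some face contains two vertices of the same colour
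  that lie in different pure trees, join them by an edge through this face.
  They were not adjacent before, and no pure or mixed cycle is created. The
  unbounded face is never used, since $B$ and $C$ lie in the same pure tree.

  When this process stops, contract all pure trees. We obtain a connected
  loopless plane multigraph with the same faces, in which every face meets only
  one black and one white vertex. Two cyclically consecutive edges at a vertex
  lie on a common face, so they lead to the same neighbour. Hence the
  multigraph has just two vertices. They are joined by at least two parallel
  edges, because $AB$ and $AC$ are among them. For the graph before the
  contraction this means:
  \[ \parbox{0.8\textwidth}{there is one black and one white pure tree, and the
       boundary of every face consists of two distinct mixed edges, a walk in
       the black tree, and a walk in the white tree.} \tag{$**$} \]
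  These walks may have length zero.

  \emph{Step 3.} As long as there is a vertex of degree $1$ whose edge is pure,
  join it through its face to a vertex of the opposite colour. Such a vertex
  exists by $(**)$, and the face is bounded. The new edge is the only mixed
  edge at one of its ends, so no mixed cycle is created. In the contracted
  multigraph it is just one more parallel edge, and therefore $(**)$ remains
  true.

  Call the resulting graph $G$. The boundary of a face can turn back along an
  edge only at a vertex of degree $1$. So the walks in $(**)$ never turn back,
  and as they run in trees they are paths. It follows that every face is
  bounded by a cycle, i.e.\ that $G$ is a map with corners $A,B,C$.

  The pure edges other than $BC$ divide the vertices into three trees, each
  containing one corner. For an inner vertex $u$ let $p(u)$ be the next vertex
  on the way to the corner in its tree. The edges $e_u$ are then pairwise
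  distinct, and they are exactly the pure edges other than $BC$.

  The mixed edges form a forest and hence do not separate the plane. We can
  therefore go from any face to any other by crossing pure edges only. As the
  unbounded face has just the one pure edge $BC$, the bounded faces are already
  connected to each other through the edges $e_u$. Choose $U$ so that the edges
  dual to the $e_u$ with $u\in U$ form a spanning tree on $F(G)$. We root this
  tree at the bounded face $\rho$ containing $BC$, and for $u\in U$ we let
  $f_u$ be the face at $e_u$ that is closer to the root.

  Condition \ref{frame-a} of definition \ref{def-frame} holds by construction.
  The sides of $\rho$ are its two mixed edges and $BC$. The sides of any other
  bounded face $f$ are its two mixed edges and the unique edge $e_u$ with $u\in
  U$ and $g_u=f$. So \ref{frame-b} holds as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

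\section{Drawings with prescribed areas} \label{sec-areas}

Let $G$ be a map with a frame, and fix a non-degenerate triangle
$\Delta\subset\R^2$ for its corners. We will construct drawings of $\hat G$
that depend on a point $\theta\in[0,1]^U$ and on a number $0<\eps<1$. For inner
vertices $u\notin U$ we set $\theta_u:=0$. Throughout this section $O(\eps)$
denotes a number or vector whose absolute value is at most $\eps$ times a
constant that depends only on $G$ and $\Delta$. In particular such bounds are
uniform in $\theta$.

First we need some notation for a single face.

\begin{definition} \label{def-weights}
  Let $f\in F(G)$. Deleting the three sides from the boundary of $f$ leaves
  three paths of folded edges, some of which may be single vertices. We name
  the paths $P_i$ and the sides $s_i$ so that the boundary reads
    \[ P_1,\; s_3,\; P_2,\; s_1,\; P_3,\; s_2 \]
  in counterclockwise order. Taking indices modulo $3$, the side $s_i$ thus
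  runs from an end $v_i$ of $P_{i+1}$ to an end $w_i$ of $P_{i+2}$.

  Direct every edge $e_u$ from $u$ to $p(u)$. A path has one vertex more than
  it has edges, and at most one edge leaves each vertex. So $P_i$ has exactly
  one vertex $c_i$ that is not left by an edge of $P_i$, and all edges of $P_i$
  point towards $c_i$. For a vertex $v$ of $P_i$ we put
    \[ \lambda(v):=\prod_u\,(1-\theta_u), \]
  where the product is over the edges $e_u$ of $P_i$ between $v$ and $c_i$.
  Finally we set
    \[ \mu_i:=\lambda(v_i)\,\lambda(w_i), \qquad
       \kappa:=\Bigl(\sum_{i=1}^3\frac1{\mu_i+\eps}\Bigr)^{-1}, \qquad
       \beta_i:=\frac{\kappa}{\mu_i+\eps}. \]
  All these objects depend on $f$, which we omit from the notation.
\end{definition}

\begin{remark} \label{rem-weights}
  The numbers $\beta_1,\beta_2,\beta_3$ are positive, have sum $1$, and depend
  continuously on $\theta\in[0,1]^U$. They are chosen so that the product
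    \[ \mu_i\beta_i=\kappa-\eps\beta_i \]
  is independent of $i$ up to an error of at most $\eps$.
\end{remark}

\begin{definition} \label{def-family}
  Given points $x_v\in\R^2$ for the vertices $v$ of $\hat G$, we define a
  \df{target point} $y_v$ for every inner vertex of $\hat G$ by
  \begin{align*}
    y_u &:= x_{p(u)}
      && \text{for inner vertices $u\notin U$ of $G$,} \\
    y_u &:= (1-\theta_u)\,x_{p(u)}+\theta_u\,x_{f_u}
      && \text{for $u\in U$,} \\
    y_f &:= \beta_1x_{c_1}+\beta_2x_{c_2}+\beta_3x_{c_3}
      && \text{for $f\in F(G)$.}
  \end{align*}
  Let $\bar x_v$ be the barycentre of the points $x_w$ for all neighbours $w$
  of $v$ in $\hat G$. We put the corners at the vertices of $\Delta$,
  respecting the orientation, and impose the equations
    \[ x_v=(1-\eps)\,y_v+\eps\,\bar x_v
       \qquad\text{for all inner vertices $v$ of $\hat G$.} \]
  Every $y_v$ is a convex combination of neighbours of $v$. So the right hand
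  side is a convex combination of all neighbours with positive coefficients,
  and these coefficients depend only on $\theta$ and $\eps$. By theorem
  \ref{tutte} the equations define a drawing of $\hat G$, and hence of $G$. We
  denote the area of the face $f\in F(G)$ in this drawing by $A_f(\theta)$.
\end{definition}

\begin{remark} \label{rem-family}
  For fixed $\eps$ the linear system in definition \ref{def-family} is
  uniquely solvable and has continuous coefficients. Hence the functions $A_f$
  are continuous on the closed cube $[0,1]^U$. Their sum is the area of
  $\Delta$. Moreover, all points $x_v$, $y_v$, and $\bar x_v$ lie in $\Delta$,
  so that
    \[ x_v=y_v+\eps\,(\bar x_v-y_v)=y_v+O(\eps). \]
  This is the only property of the solution that we will use. In particular we
  need no information on its limit for $\eps\to0$.
\end{remark}

\begin{lemma} \label{thirds}
  For every bounded face $f$ and each of its three sides $s_i$ we have
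    \[ A_f(\theta)=3\,[x_f,x_{v_i},x_{w_i}]+O(\eps). \]
  Moreover, if $\mu_i=0$ for some $i$ then $A_f(\theta)=O(\eps)$.
\end{lemma}

\begin{proof}
  Let $e_u$ be folded in $f$. Then either $u\notin U$ and $\theta_u=0$, or
  $f_u=f$. In both cases remark \ref{rem-family} gives
  \begin{equation} \label{eq-step}
    x_u-x_f=(1-\theta_u)\,(x_{p(u)}-x_f)+O(\eps).
  \end{equation}
  In particular $[x_f,x_u,x_{p(u)}]=O(\eps)$. So the folded edges contribute
  only $O(\eps)$ to the sum in remark \ref{area-formula}, and we get
  \begin{equation} \label{eq-sum}
    A_f(\theta)=\sum_{i=1}^3\,[x_f,x_{v_i},x_{w_i}]+O(\eps).
  \end{equation}
  Applying \eqref{eq-step} repeatedly along the path $P_j$ we find that
    \[ x_v-x_f=\lambda(v)\,(x_{c_j}-x_f)+O(\eps) \]
  for all its vertices $v$. We use this for $v_i\in P_{i+1}$ and $w_i\in
  P_{i+2}$, and then substitute $x_f=y_f+O(\eps)$. With
  $D:=[x_{c_1},x_{c_2},x_{c_3}]$ this yields
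  \begin{equation} \label{eq-side}
    [x_f,x_{v_i},x_{w_i}]
      =\mu_i\,[x_f,x_{c_{i+1}},x_{c_{i+2}}]+O(\eps)
      =\mu_i\beta_i\,D+O(\eps).
  \end{equation}
  Now $|D|$ is at most the area of $\Delta$. By remark \ref{rem-weights} the
  expression \eqref{eq-side} is therefore equal to $\kappa D+O(\eps)$ for all
  three values of $i$. Together with \eqref{eq-sum} this proves the first
  statement. The second one follows from the first and \eqref{eq-side}.
\end{proof}

As a consequence each facet of the cube makes one definite face small.

\begin{corollary} \label{facets}
  Let $u\in U$ and $\theta\in[0,1]^U$.
  \begin{enumerate}
  \item If $\theta_u=0$ then $A_{g_u}(\theta)=O(\eps)$.
  \item If $\theta_u=1$ then $A_{f_u}(\theta)=O(\eps)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (a) If $\theta_u=0$ then $x_u=x_{p(u)}+O(\eps)$, and hence
  $[x_{g_u},x_u,x_{p(u)}]=O(\eps)$. As $e_u$ is a side of $g_u$, the claim
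  follows from the first statement of lemma \ref{thirds}.

  (b) The edge $e_u$ is folded in $f_u$, so it lies on one of the paths $P_j$
  of this face. It separates $c_j$ from one of the two ends $v$ of $P_j$, and
  for this end we have $\lambda(v)=0$. Since $v$ lies on a side $s_i$ we
  conclude that $\mu_i=0$. Now apply the second statement of lemma
  \ref{thirds}.
\end{proof}

It remains to count the drawings with given areas. The degree argument that we
use for this is the one behind the Poincar\'e--Miranda theorem \cite{Mi40}.

\begin{proposition} \label{frame-universal}
  Every map that has a frame is area-universal.
\end{proposition}

\begin{proof}
  Let $(a_f)_{f\in F(G)}$ be positive numbers, and choose a triangle $\Delta$
  of area $\sum_f a_f$. If $U$ is empty then there is only one bounded face and
  nothing to prove. Otherwise we fix $\eps$ so small that the areas in
  corollary \ref{facets} are less than $\frac12\min_f a_f$. Consider the
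  continuous functions
    \[ b_f(\theta):=\max\Bigl\{\frac{A_f(\theta)}{a_f},\,\frac12\Bigr\} \]
  and the map $\Phi:[0,1]^U\to\R^U$ with coordinates $\Phi_u:=b_{g_u}-b_{f_u}$.

  We claim that the zeros of $\Phi$ are exactly the drawings that we are
  looking for. If $A_f(\theta)=a_f$ for all $f$ then clearly $\Phi(\theta)=0$.
  Conversely, let $\Phi(\theta)=0$. By definition \ref{def-frame} \ref{frame-a}
  all numbers $b_f(\theta)$ have a common value $b$. As $\sum_f
  A_f(\theta)=\sum_f a_f$ there is a face with $A_f(\theta)\ge a_f$, and so
  $b\ge1$. Hence $A_f(\theta)=b\,a_f$ for all $f$, and summing over $f$ gives
  $b=1$.

  By the choice of $\eps$ it follows that $\Phi$ has no zero on the boundary of
  the cube. More precisely, on the facet $\theta_u=0$ we have
  $b_{g_u}=\frac12\le b_{f_u}$ and thus $\Phi_u\le0$. In the same way
  $\Phi_u\ge0$ on the facet $\theta_u=1$. So none of the maps $\Phi^t$ given by
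    \[ \Phi^t_u(\theta):=(1-t)\,\Phi_u(\theta)+t\,\bigl(\theta_u-\tfrac12\bigr),
       \qquad 0\le t\le1, \]
  has a zero on the boundary. Their Brouwer degree over $0$ is therefore
  independent of $t$. For $t=1$ the map is a translation with its zero at the
  centre of the cube, so the degree is $1$. In particular $\Phi=\Phi^0$ has a
  zero.
\end{proof}

Putting everything together we obtain our main result.

\begin{theorem} \label{main}
  Every plane graph that has a forest colouring is area-universal. In
  particular this holds for
  \begin{enumerate}
  \item \label{main-a}
    all plane graphs of girth at least $6$;
  \item \label{main-b}
    more generally, all plane graphs in which any $k\ge1$ vertices span at most
    $3(k-1)/2$ edges.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By proposition \ref{frame-exists} the graph is contained in a map with a
  frame. This map is area-universal by proposition \ref{frame-universal}, and
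  hence so is the graph by remark \ref{subgraph}. The graphs in \ref{main-a}
  and \ref{main-b} have forest colourings by proposition \ref{sparse}.
\end{proof}

\begin{remark} \label{literature}
  Let us compare theorem \ref{main} with the earlier positive results.

  Subdividing every edge of a graph once produces a graph of girth at least
  $6$. Kleist's theorem on $1$-subdivisions \cite{Kl18a} is therefore a special
  case of \ref{main-a}. Such graphs are bipartite and have a vertex of degree
  $2$ on every edge, and neither of these properties is needed here. By
  proposition \ref{cubic} we also recover the area-universality of connected
  plane cubic graphs \cite{Th92}, the case of $K_4$ being immediate from
  barycentric coordinates. Example \ref{ex-grid} recovers that of rectangular
  grids, although \cite{EFK18} gives more in this case, namely convex faces in
  a rectangle.

  A graph with $n\ge2$ vertices and a forest colouring has at most $2n-2$
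  edges. So our criterion does not cover the stacked triangulations of
  \cite{BR13} or the families of triangulations in \cite{Kl18b}. Neither of its
  two conditions can simply be dropped: the octahedron has a colouring without
  mixed cycles (all vertices black) and a colouring without pure cycles (two
  induced paths).

  Finally, Evans, Felsner, Kleist, and Kobourov studied the conjecture that all
  plane bipartite graphs are area-universal. They verified it for several
  families of quadrangulations and for all quadrangulations with at most $13$
  vertices \cite{EFKK21}; see also \cite{Q}. For bipartite graphs without
  cycles of length $4$ the statement follows from \ref{main-a}.
\end{remark}

\begin{remark} \label{variants}
  The proof gives two variants at no extra cost.
  \begin{enumerate}
  \item In \cite{Kl18b} and \cite{EFKK21} the prescribed areas may be zero, and
    limits of drawings are allowed. Theorem \ref{main} holds in this sense too.
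    Approximate the areas by positive ones, and fix a triangle $\Delta$ whose
    area is larger than all their sums. The surplus can be given to those faces
    of the map of proposition \ref{frame-exists} that lie in the unbounded face
    of the original graph. All drawings then lie in $\Delta$, so a subsequence
    converges.
  \item In proposition \ref{frame-universal} we may replace the area by any
    measure with a continuous positive density on $\Delta$ whose total mass is
    $\sum_f a_f$. The mass of a face is then continuous in $\theta$ and bounded
    by a constant times its area, so corollary \ref{facets} and the degree
    argument are unchanged.
  \end{enumerate}
\end{remark}

\begin{thebibliography}{EFKK21}

\bibitem[BR13]{BR13}
T.~Biedl and L.~E. Ruiz Vel\'azquez, \emph{Drawing planar 3-trees with given
face areas}, Comput. Geom. \textbf{46} (2013), 276--285.

\bibitem[BSV99]{BSV99}
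P.~Boiron, \'E.~Sopena, and L.~Vignal, \emph{Acyclic improper colorings of
graphs}, J. Graph Theory \textbf{32} (1999), 97--107.

\bibitem[EFK$^+$18]{EFK18}
W.~Evans, S.~Felsner, M.~Kaufmann, S.~Kobourov, D.~Mondal, R.~I. Nishat, and
K.~Verbeek, \emph{Table cartogram}, Comput. Geom. \textbf{68} (2018), 174--185.

\bibitem[EFKK21]{EFKK21}
W.~Evans, S.~Felsner, L.~Kleist, and S.~Kobourov, \emph{On area-universal
quadrangulations}, J. Graph Algorithms Appl. \textbf{25} (2021), 171--193.

\bibitem[Flo03]{Fl03}
M.~S. Floater, \emph{One-to-one piecewise linear mappings over triangulations},
Math. Comp. \textbf{72} (2003), 685--696.

\bibitem[Jae79]{Ja79}
F.~Jaeger, \emph{A note on sub-Eulerian graphs}, J. Graph Theory \textbf{3}
(1979), 91--93.

\bibitem[Kle18a]{Kl18a}
L.~Kleist, \emph{Drawing planar graphs with prescribed face areas}, J. Comput.
Geom. \textbf{9} (2018), 290--311.

\bibitem[Kle18b]{Kl18b}
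L.~Kleist, \emph{On the area-universality of triangulations}, arXiv:1808.10864.

\bibitem[Mir40]{Mi40}
C.~Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat.
Ital. (2) \textbf{3} (1940), 5--7.

\bibitem[NW64]{NW64}
C.~St.~J.~A. Nash-Williams, \emph{Decomposition of finite graphs into forests},
J. London Math. Soc. \textbf{39} (1964), 12.

\bibitem[Q]{Q}
\emph{Slightly larger quadrangulations are area-universal via
edge-contraction}, preprint, arXiv:2612.43659.

\bibitem[Rin90]{Ri90}
G.~Ringel, \emph{Equiareal graphs}, Contemporary Methods in Graph Theory
(R.~Bodendiek, ed.), BI Wissenschaftsverlag, Mannheim, 1990, pp.~503--505.

\bibitem[Tho92]{Th92}
C.~Thomassen, \emph{Plane cubic graphs with prescribed face areas}, Combin.
Probab. Comput. \textbf{1} (1992), 371--381.

\bibitem[Tut63]{Tu63}
W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3)
\textbf{13} (1963), 743--767.

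\end{thebibliography}

\end{document}
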